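\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{\mathcal{S}}
\newcommand{\alt}{\mathcal{A}}

\title{A short calculation of essential quotients for products of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\let\thefootnote\relax\footnote{2020 Mathematics Subject Classifications 20J06, 12G05, 20B30}}

\begin{abstract}
Hunter and Sinha found generators for the mod-two cohomology of a product of symmetric and alternating groups, modulo negligible classes. We give a short proof of their theorem. The invariant theory they use for alternating groups is replaced by the identity $\big((1\,3\,2\,4)(5\,6)\big)^2=(1\,2)(3\,4)$. We also recover their relations and additive basis, with a correction for products having $\alt_4$ as a factor.
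\end{abstract}

\section{Statements}

All cohomology has coefficients in $\Z/2$, which we omit from the notation. Direct factors of odd order have no effect on what follows, so a product of symmetric and alternating groups will mean a finite, nonempty product of groups $\si_m$ with $m\geq 2$ and $\alt_m$ with $m\geq 4$.

\begin{definition}
Write $\Gamma_k$ for the absolute Galois group of a field $k$. A class in $H^*(G)$ is {\bf negligible} if it pulls back to zero along every continuous homomorphism $\Gamma_k\to G$, for every $k$. The {\bf essential quotient} $H^*_{ess}(G)$ is $H^*(G)$ modulo the ideal of such classes.
\end{definition}

A criterion of Serre removes the fields from this definition.

\begin{theorem}[Serre]\label{serre}
For a product of symmetric and alternating groups, the negligible classes are exactly those which restrict to zero on every subgroup of order two.
\end{theorem}

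Starting from this criterion, Hunter and Sinha \cite{HS26} determined the essential quotients of these groups. Other calculations concern abelian, dihedral and quaternion groups \cite{BFS94, GM24, Ghe23, CGGL26}. Our starting point is the same as in \cite{HS26}, and our purpose is to simplify the proof of the main theorem there, which we state for even and odd $m$ together.

\begin{theorem}[Hunter and Sinha]\label{main}
Let $w_j$ be the $j$th Stiefel-Whitney class of the permutation representation $\R^m$ of $\si_m$ or $\alt_m$. The following classes generate the algebra $H^*_{ess}(G)$.
\begin{itemize}
\item For $G=\si_m$, the $w_j$ with $1\leq j\leq m/2$.
\item For $G=\alt_m$ with $m\geq 6$, the $w_j$ with $j$ even and $2\leq j\leq m/2$.
\item For $G=\alt_4$ or $\alt_5$, the class $w_2$ and a class $c$ of degree three which is nonzero on the subgroups of order two.
\item For a product of these groups, the pull-backs of the generators of its factors.
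\end{itemize}
\end{theorem}

The difficulty lies in the second case. For $\alt_{4r}$, the proof in \cite{HS26} restricts to a product of $r$ Klein four-groups, whose Weyl group has index two in $GL_2(\mathbb{F}_2)^r\rtimes\si_r$. It then analyzes the Weyl invariants orbit by orbit modulo negligible classes, using the invariants of a cyclic group of order three and the essential quotient of an elementary abelian group. For $\alt_{4r+2}$ it quotes a separate theorem, that $H^*(\si_{4r+2})\to H^*(\alt_{4r+2})$ is onto. Hunter and Sinha also mention an earlier proof of theirs, resting on the complete cohomology calculations of \cite{GSS12, GS21}.

We need none of these steps. We keep just one involution from each Klein four-group. The first of these has a square root in $\alt_m$ which commutes with the others, and this forces every restricted class to be a symmetric polynomial in the \emph{squares} of the variables. Those polynomials are exactly what the Stiefel-Whitney classes generate. The argument covers all $m\geq 6$ at once, and it finds the image of restriction before any quotient is taken.

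To describe relations we need some notation.

\begin{definition}
Let $G=\prod_a G_a$, where $G_a$ is $\si_{m_a}$ or $\alt_{m_a}$. Let $K_a$ be the set of integers $j$ with $0\leq j\leq m_a/2$, required to be even if $G_a$ is alternating, and let $K=\prod_a K_a$.

A generator $w_j$ is {\bf dyadic} if $j\in\{1,2,4,\ldots\}$. A factor $\alt_4$ or $\alt_5$ is {\bf exceptional}, and we write $b$ for its class $w_2$. The degree of a class $u$ is denoted $|u|$.
\end{definition}

\begin{theorem}\label{relations}
As a commutative $\Z/2$-algebra, $H^*_{ess}(G)$ is presented by the generators of Theorem~\ref{main} and the following relations.
\begin{enumerate}
\item For generators $w_i,w_j$ from one factor $G_a$, where the binary expansions of $i$ and $j$ have no power of two in common, $w_iw_j=w_{i+j}$. The right side is read as zero if $i+j\notin K_a$.
\item For dyadic generators $u,v$ with $|u|\leq|v|$, we have $uv^2=u^{1+|v|/|u|}\,v$.
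\item For pairs $(b,c)$ and $(b',c')$ from exceptional factors, possibly the same one, and dyadic generators $u,v$ with $|u|=1$ and $|v|>1$,
\[
cc'=b^2b',\qquad cb'=bc',\qquad cu=bu^2,\qquad cv^2=c\,b^{|v|/2}\,v.
\]
\end{enumerate}
\end{theorem}

For $J=(j_a)\in K$, let $w_J$ be the product over $a$ of the classes $w_{j_a}$ pulled back from $G_a$. By the first relation, expanding each $j_a$ in binary writes $w_J$ as a product of distinct dyadic generators, which we call its {\bf dyadic factors}.

\begin{theorem}\label{basis}
The unit and the following monomials, with $e\geq 0$, form an additive basis of $H^*_{ess}(G)$.
\begin{itemize}
\item For each nonzero $J\in K$, the monomials $u^e w_J$, where $u$ is one chosen dyadic factor of $w_J$ of least degree.
\item For each $J\in K$ which has only even entries and is nonzero at some exceptional factor, the monomials $c\,b^e\,(w_J/b)$. Here $(b,c)$ comes from one chosen such factor, and $w_J/b$ is $w_J$ with $b$ omitted.
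\end{itemize}
\end{theorem}

When $G$ has no exceptional factor, or is a single exceptional group, these two theorems are due to Hunter and Sinha, and relations (2) are among what they call exchange relations. Otherwise their statements need a correction, since of the relations (3) they list only $c^2=b^3$. For example, for $\si_2\times\alt_4$ their nontrivial relations begin in degree five, while $cw_1=bw_1^2$ holds in degree four. Their theorem on generators is unaffected.

Several ingredients below are borrowed. The calculation for $\si_m$ is classical \cite{MM79} and is the one given in \cite{HS26}, as is the plan of restricting to a subgroup which meets every conjugacy class of involutions. Relation (1) goes back to Milnor \cite{Mil70} and Serre \cite[\S1.2]{Ser24}. We check relations and independence with binomial coefficients, following \cite{HS26}, where the method is credited to Serre. What is new is the argument for alternating groups, along with the additional relations in (3).

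\section{Proofs}

We use textbook facts about group cohomology, found in \cite{AM04, Bro82}: the K\"unneth theorem, the double coset formula, the triviality of the action of inner automorphisms, and the cohomology of cyclic groups. In particular, $H^*(C_2)=\Z/2[t]$ with $|t|=1$, and $H^*(C_4)$ is generated in degrees one and two. Every homomorphism $C_4\to\Z/2$ vanishes on the subgroup $C_2$, so
\begin{equation}\label{four}
\text{the image of } H^*(C_4)\to H^*(C_2) \text{ lies in } \Z/2[t^2]. \tag{$*$}
\end{equation}

\begin{definition}
In $\si_m$, let $r=\lfloor m/2\rfloor$ and
\[ z_1=(1\,2),\quad z_2=(3\,4),\quad\ldots,\quad z_r=(2r-1\;\;2r).\]
In $\alt_m$, let $r=\lfloor m/4\rfloor$ and
\[ z_1=(1\,2)(3\,4),\quad z_2=(5\,6)(7\,8),\quad\ldots,\quad z_r=(4r-3\;\;4r-2)(4r-1\;\;4r).\]
In either case let $E=\langle z_1,\ldots,z_r\rangle$, so that $H^*(E)=\Z/2[t_1,\ldots,t_r]$ with the $t_i$ dual to the $z_i$. For a product of such groups, let $E$ be the product of these subgroups.
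\end{definition}

\begin{proposition}\label{image}
In each case of Theorem~\ref{main}, the image of $H^*(G)\to H^*(E)$ is generated by the restrictions of the listed classes.
\end{proposition}

\begin{proof}
First let $G$ be $\si_m$ or $\alt_m$. Exchanging the supports of $z_i$ and $z_j$ in an order-preserving way is an element of $G$; in the alternating case it is a product of four transpositions. Conjugation by it exchanges $z_i$ and $z_j$ and fixes the other generators of $E$. So the image consists of symmetric polynomials.

As a representation of $E$, the space $\R^m$ is the sum of a trivial representation and one line for each transposition $(p\;q)$ occurring in some $z_i$. This line is spanned by the difference of the $p$th and $q$th basis vectors, and its first Stiefel-Whitney class is $t_i$. By the Whitney sum formula, the total Stiefel-Whitney class restricts to
\[
\prod_{i=1}^r(1+t_i)\quad\text{for }\si_m,\qquad\qquad
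\prod_{i=1}^r(1+t_i)^2=\prod_{i=1}^r(1+t_i^2)\quad\text{for }\alt_m.
\]

\emph{The case of $\si_m$.} The classes $w_1,\ldots,w_r$ restrict to the elementary symmetric polynomials, and these generate all symmetric polynomials.

\emph{The case of $\alt_m$ with $m\geq 6$.} The permutation
\[ g=(1\,3\,2\,4)(5\,6) \]
is even, has square $z_1$, and commutes with every $z_i$. Restriction to $E$ therefore factors through the subgroup
\[ \langle g\rangle\times\langle z_2\rangle\times\cdots\times\langle z_r\rangle\;\cong\; C_4\times C_2^{\,r-1}. \]
By \eqref{four} and the K\"unneth theorem, a restricted class involves only even powers of $t_1$. By symmetry the same holds for every $t_i$. The class is thus a polynomial in the elementary symmetric functions of $t_1^2,\ldots,t_r^2$, which are the restrictions of $w_2,w_4,\ldots,w_{2r}$.

\emph{The cases of $\alt_4$ and $\alt_5$.} Here $H^*(E)=\Z/2[t]$, and $w_2$ restricts to $t^2$. Since $G$ is generated by three-cycles, $H^1(G)=0$, so the image lies in $\Z/2[t^2,t^3]$. It remains to find a class $c$ which restricts to $t^3$.

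Let $V\subset\alt_4$ be the Klein four-group, let $x,y$ be a basis of $H^1(V)$, and let $c$ be the transfer of $x^2y$ from $V$ to $G$. The normalizer of $V$ is $\alt_4$, and any other conjugate of $V$ meets it trivially. By the double coset formula, $c|_V$ is the sum of the translates of $x^2y$ under $\alt_4/V$. That group cyclically permutes the three subgroups of order two in $V$, so $c|_E$ is the sum of the restrictions of $x^2y$ to these three. Both $x$ and $y$ are nonzero on exactly one of them, so $c|_E=t^3$.

\emph{The case of a product.} By the K\"unneth theorem, the image is the tensor product of the images for the factors.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Involutions with the same number of transpositions are conjugate in $\si_m$. If they are even they are also conjugate in $\alt_m$, since each commutes with a transposition. Working one factor at a time, we see that every subgroup of order two in $G$ is conjugate into $E$.

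Given $x\in H^*(G)$, Proposition~\ref{image} provides a polynomial $p$ in the listed classes such that $x-p$ vanishes on $E$. Then $x-p$ vanishes on every subgroup of order two, so it is negligible by Theorem~\ref{serre}.
\end{proof}

With the main theorem proved, we turn to relations and bases.

\begin{definition}
The {\bf type} of a monomial in the generators is the tuple $J=(j_a)$ in which $j_a$ is the bitwise ``or'' of the indices of the classes $w_j$ from $G_a$ that occur in it. For this purpose $c$ counts as the class $w_2$ of its factor.
\end{definition}

\begin{proof}[{\bf Proofs of Theorems~\ref{relations} and \ref{basis}}]
For $L=(\ell_a)\in K$, choose a homomorphism $C_2\to G$ whose $a$th component sends the generator to a product of $\ell_a$ disjoint transpositions. Up to conjugacy these are all the homomorphisms $C_2\to G$. By Theorem~\ref{serre}, a class is negligible if and only if it pulls back to zero along each of them.

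The total Stiefel-Whitney class of $G_a$ pulls back to $(1+t)^{\ell_a}$, so its $w_j$ pulls back to $\binom{\ell_a}{j}t^j$. If $G_a$ is exceptional then $\ell_a$ is $0$ or $2$, and $c$ pulls back to $\binom{\ell_a}{2}t^3$. By Lucas's theorem, $\binom{\ell}{j}$ is odd exactly when every power of two in the binary expansion of $j$ occurs in that of $\ell$. Hence a monomial of degree $d$ and type $J$ pulls back to
\[ \binom{L}{J}\,t^d,\qquad\text{where }\binom{L}{J}=\prod_a\binom{\ell_a}{j_a}. \]

It follows that in $H^*_{ess}(G)$ monomials of the same degree and type are equal. Moreover, a monomial whose type is not in $K$ is zero, since then some $j_a$ exceeds $m_a/2$. Each of the relations (1)--(3) is an instance of one of these two facts.

The matrix of the $\binom{L}{J}$, for $L,J\in K$ in lexicographic order, is triangular with ones on the diagonal. So monomials of one degree with distinct types in $K$ are linearly independent. The monomials of Theorem~\ref{basis} with a given type have distinct degrees, for when both families occur the first has even degrees and the second has odd degrees. Thus the listed monomials are independent in $H^*_{ess}(G)$.

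In view of Theorem~\ref{main}, both theorems follow once we show that relations (1)--(3) reduce any monomial, of type $J\neq 0$, to zero or to a listed monomial. Use (1) to write each $w_j$ in terms of dyadic generators. If some $j_a\notin K_a$, then multiplying together the distinct dyadic generators from $G_a$ which occur gives zero, again by (1). So assume $J\in K$. Apply $cc'=b^2b'$ and $cu=bu^2$ as often as possible. Each step preserves the type and lowers the number of $c$'s, and we arrive at one of two cases.
\begin{itemize}
\item No $c$ remains. The monomial is then a product of positive powers of the dyadic factors of $w_J$. Relation (2), with $u$ the chosen factor of least degree, lowers every other exponent to one. This leaves $u^ew_J$.
\item Exactly one $c$ remains, and no generator of degree one occurs, so all entries of $J$ are even. If this $c$ is not from the exceptional factor chosen for $J$, then the class $b$ of the chosen factor occurs, and $cb'=bc'$ moves the $c$ there. The last relation in (3) now lowers to one the exponent of each dyadic factor $v\neq b$. This leaves $c\,b^e\,(w_J/b)$. \qedhere
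\end{itemize}
\end{proof}

We end with a note on the source of Theorem~\ref{serre}. In \cite{HS26} it is quoted from Theorem~26.3 of \cite{Ser03} and from an unpublished manuscript of Serre, so we record how it follows from his published work. A {\bf cohomological invariant} of $G$ over $k$ assigns a class in $H^*(\Gamma_F)$ to each extension $F/k$ and each conjugacy class of continuous homomorphisms $\phi\colon\Gamma_F\to G$, compatibly with extensions of $F$. Serre proves the following.
\begin{itemize}
\item Each symmetric or alternating group $G_a$ has an elementary abelian $2$-subgroup $D_a$ such that, over any field of characteristic not two, an invariant which vanishes on all $\phi$ with values in $D_a$ is zero (\cite[Theorem 24.9]{Ser03} and \cite[Th\'eor\`eme 5.5.1]{Ser24}).
\item A positive-degree class of an elementary abelian $2$-group is negligible if it vanishes on all subgroups of order two \cite[Lemma 26.4]{Ser03}.
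\end{itemize}
Suppose $x\in H^*(G)$ vanishes on all subgroups of order two. By the second statement, $\phi^*x=0$ whenever $\phi=(\phi_a)$ takes values in $\prod D_a$. If all components but $\phi_a$ are fixed over a field $k$, then $\phi_a\mapsto\phi^*x$ is an invariant of $G_a$ over $k$. So the first statement lets us replace $D_a$ by $G_a$, one factor at a time, and $\phi^*x=0$ for all $\phi$ in characteristic not two. In characteristic two, $H^d(\Gamma_k)=0$ for $d\geq 2$ by Artin-Schreier theory, and $x$ has no component of degree less than two because $G$ is generated by elements of orders two and three. Thus $x$ is negligible. The converse follows by taking $k=\R$.

\end{document}
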